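\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Pt}{\mathbf{Pt}}
\newcommand{\Act}{\mathbf{Act}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ternary semi-direct products and the third isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Duvieusart's classification of ternary semi-direct products in semi-abelian categories. We show that a ternary action determines a retraction whose kernel is normal in a binary semi-direct product, so that the classification follows from the third isomorphism theorem. We also shorten the proofs of the two theorems that refine this classification in algebraically coherent categories.
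\end{abstract}

\maketitle

\section*{Introduction}

In an abelian category, an object generated by subobjects $A,B,C$ with $A\wedge B=0$ and $(A\vee B)\wedge C=0$ is their direct sum. For groups, more information is needed even with two subobjects: a group with a normal subgroup $A$ and a complement $B$ is recovered from the conjugation action of $B$ on $A$. Internal actions \cite{BJ98,BJK05} play the same role in every semi-abelian category \cite{JMT02,BB04}.

With three subobjects, the actions no longer suffice. The Heisenberg group, for instance, is built from three copies of $\mathbb Z$ whose induced actions on one another are trivial, and yet it is not abelian. Carrasco and Cegarra defined higher semi-direct products of groups \cite{CC91} and of Lie algebras \cite{CC17}, and found that in the ternary case the missing datum is a function $C\times B\to A$. Duvieusart \cite{Duv26} has extended their description to semi-abelian categories. His main result \cite[Propositions 2.13 and 2.14]{Duv26} classifies ternary semi-direct products and their morphisms by \emph{ternary actions}. Such an action consists of an action of $C$ on $B$, an action of $C+B$ on $A$, and an equivariant morphism $\phi\colon K\to A$ subject to one identity, where $K$ is the kernel of $C+B\to B\rtimes C$.

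His proof uses a normality criterion in categories of points \cite{Met17} to reduce the problem to the pushforward theorem of Cigoli, Mantovani and Metere \cite{CMM14}. He constructs the pushforward by showing that a reflexive graph is a kernel pair and applying the Barr--Kock theorem. The induced actions are then identified in the category of points over $C$, and morphisms are treated in the category of arrows.

The purpose of this article is to prove the whole classification (Theorem~\ref{thm:main}) by elementary arguments on kernels. The idea is to replace $\phi$ by its extension to a retraction
\[\rho\colon A\rtimes K\to A.\]
Pushing a short exact sequence forward along a split epimorphism only requires dividing by its kernel. The identity in the definition of a ternary action shows that the kernel $N$ of $\rho$ is normal in $A\rtimes(C+B)$, and the ternary semi-direct product is the quotient by $N$. The third isomorphism theorem then gives all of its structure at once. The necessity of the identity and the uniqueness of the product are proved along the way, and no result of \cite{Duv26,CMM14,Met17} is assumed.

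Several ingredients come from earlier work. The passage to factorizations of $C+B\to B\rtimes C$ is \cite[Proposition 2.9]{Duv26}, and Proposition~\ref{prop:fact} below is the pushforward theorem of \cite{CMM14} for short exact sequences; we contribute shorter proofs of both. The morphisms $u,v$ in Lemma~\ref{lem:key} are those of the reflexive graph in \cite[Proposition 2.11]{Duv26}. For groups, $N$ is the antidiagonal subgroup of the classical pushforward construction. Encoding a pushforward by a single morphism defined on a kernel is also the point of view of \cite{Duv25}, where the kernel is taken in a coproduct and defines a monad.

The first section collects the standard facts that we use. The second contains the complete proof of the classification. In the third, we give a common short proof of \cite[Theorems 3.7 and 3.12]{Duv26}, which concern algebraically coherent categories. The last section describes the construction for groups and Lie algebras.

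\section{Normal subobjects and internal actions}

Throughout, $\C$ is a semi-abelian category: it is pointed, Barr-exact and protomodular, and has binary coproducts. We write $K[h]$ for the kernel of a morphism $h$. A subobject is \emph{normal} if it is a kernel. Every regular epimorphism is the cokernel of its kernel, and every morphism with trivial kernel is a monomorphism.

\begin{proposition}[\cite{JMT02,BB04}]\label{prop:std}\leavevmode
\begin{enumerate}[(1)]
\item The direct image of a normal subobject along a regular epimorphism is normal.
\item (Third isomorphism theorem.) If $N\leq M$ are normal subobjects of $P$, then $M/N\to P/N\to P/M$ is a short exact sequence.
\item If $q\colon X\to Q$ is a regular epimorphism with kernel $A$, then $q^{-1}(q(S))=A\vee S$ for every subobject $S$ of $X$. In particular, $S\to Q$ is an isomorphism if and only if $A\wedge S=0$ and $A\vee S=X$.
\end{enumerate}
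\end{proposition}

We will often use the following fact, valid in any pointed category with finite limits. For a composite $h'h$, the kernel $K[h'h]$ is the pullback of $K[h']$ along $h$, and the restriction $K[h'h]\to K[h']$ of $h$ has the same kernel as $h$.

Let $\kappa\colon E\flat A\to E+A$ be the kernel of $[1,0]\colon E+A\to E$. The functor $E\flat-$ is a monad, whose unit $\eta$ and multiplication $\mu$ are the restrictions of $\iota_A$ and $[\iota_E,\kappa]$. Its algebras $\xi\colon E\flat A\to A$ are the \emph{actions} of $E$, and they form the category $\Act_E(\C)$. A \emph{morphism of actions} is a pair $(\alpha\colon A\to A',h\colon E\to E')$ with $\alpha\xi=\xi'(h\flat\alpha)$; if $h=1$, we call $\alpha$ \emph{equivariant}. For $h\colon E'\to E$, we put $h^*\xi=\xi(h\flat A)$. Kernels in $\Act_E(\C)$ are computed in $\C$, and a short exact sequence of $\C$ whose morphisms are equivariant is short exact in $\Act_E(\C)$.

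\begin{proposition}[\cite{BJ98,BJK05}]\label{prop:act}
The category of actions is equivalent to the category of split extensions, by an equivalence sending $\xi\colon E\flat A\to A$ to
\[\begin{tikzcd}
A\ar[r,"j"] & A\rtimes_\xi E\ar[r,shift left,"p"] & E\ar[l,shift left,"s"]
\end{tikzcd}\]
and $(\alpha,h)$ to $\alpha\rtimes h$. The morphism $[s,j]\colon E+A\to A\rtimes_\xi E$ is the coequalizer of $\kappa$ and $\iota_A\xi$. For $h\colon E'\to E$, the morphism $A\rtimes h\colon A\rtimes_{h^*\xi}E'\to A\rtimes_\xi E$ is the pullback of $h$ along $p$.
\end{proposition}

In particular, two morphisms defined on a semi-direct product are equal if they agree on both factors. When several semi-direct products occur, we distinguish their morphisms $j,p,s$ by subscripts.

A normal monomorphism $a\colon A\to X$ carries the \emph{conjugation action} $\chi^X_A$, defined by $a\chi^X_A=[1,a]\kappa$ \cite{Jan03}. This formula and the coequalizer above give the following rules.
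\begin{enumerate}
\item[(C1)] If $h\colon X\to X'$ restricts to $\alpha\colon A\to A'$ between normal subobjects, then $(\alpha,h)$ is a morphism between the conjugation actions. If $\alpha=1_A$, this says that $\chi^X_A=h^*\chi^{X'}_A$.
\item[(C2)] Given $f\colon E\to X$, there is a morphism $[a,f\rangle\colon A\rtimes_\xi E\to X$ restricting to $a$ and $f$ if and only if $\xi=f^*\chi^X_A$. In particular, $\xi=s^*\chi^{A\rtimes E}_A$.
\end{enumerate}

\section{The classification of ternary semi-direct products}

\subsection{Factorizations of a regular epimorphism}

We fix an object $A$ and a short exact sequence $K\xrightarrow{k}E\xrightarrow{e}Q$. Let $E$ act on $K$ by conjugation, and put $R=K\rtimes E$ and $r=[k,1\rangle\colon R\to E$.

\begin{definition}
A \emph{factorization of $e$ with kernel $A$} is an object $X$ with morphisms $f\colon E\to X$ and $q\colon X\to Q$ such that $qf=e$, together with a kernel $a\colon A\to X$ of $q$. Isomorphisms of factorizations are required to commute with $a$, $f$ and $q$.
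\end{definition}

\begin{definition}
A \emph{compatible pair} $(\xi,\phi)$ consists of an action $\xi$ of $E$ on $A$ and an equivariant morphism $\phi\colon K\to A$ such that
\begin{equation}\label{eq:comp}
r^*\xi=(\phi\rtimes E)^*\chi^{A\rtimes E}_A.
\end{equation}
\end{definition}

For an action $\xi$ of $E$ on $A$, we put $P=A\rtimes_\xi E$, with morphisms $j,p,s$, and $M=A\rtimes_{k^*\xi}K$. The morphism $m=A\rtimes k\colon M\to P$ is the pullback of $k$ along $p$, so it is the kernel of $ep$. It satisfies $mj_M=j$ and $ms_M=sk$.

\begin{lemma}\label{lem:key}
If $(\xi,\phi)$ is a compatible pair, there is a morphism $\rho\colon M\to A$ with $\rho j_M=1$ and $\rho s_M=\phi$, and its kernel $N$ is normal in $P$.
\end{lemma}

\begin{proof}
Put $T=A\rtimes_{r^*\xi}R$. There are two morphisms $T\to P$,
\[u=A\rtimes r\qquad\text{and}\qquad v=[j,\phi\rtimes E\rangle.\]
The first is a split epimorphism because $r$ is one. The second exists by (C2) and \eqref{eq:comp}.

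Since $rj_R=k$, we also have a morphism $n=A\rtimes j_R\colon M\to T$, with $un=m$. As the pullback of $j_R$ along $p_T$, it is the kernel of $p_Rp_T$, and $p_Rp_T=pv$ because the two agree on $A$ and $R$. Hence $v$ restricts to a morphism $\rho$ with the same kernel as $v$:
\[\begin{tikzcd}
M\ar[r,"n"]\ar[d,"\rho"'] & T\ar[r,"pv"]\ar[d,"v"] & E\ar[d,equal]\\
A\ar[r,"j"'] & P\ar[r,"p"'] & E.
\end{tikzcd}\]
We have $j\rho j_M=vj_T=j$ and $j\rho s_M=(\phi\rtimes E)j_R=j\phi$. Finally, $n(N)=K[v]$ is normal in $T$, so its direct image $m(N)$ along $u$ is normal in $P$.
\end{proof}

A factorization \emph{induces} the action $\xi=f^*\chi^X_A$ and the morphism $\phi\colon K\to A$ defined by $a\phi=fk$.

\begin{proposition}\label{prop:fact}
This defines a bijection between isomorphism classes of factorizations of $e$ with kernel $A$ and compatible pairs. Moreover, $g=[a,f\rangle\colon P\to X$ is the coequalizer of $sk,j\phi\colon K\to P$.
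\end{proposition}

\begin{proof}
Given a compatible pair, let $g\colon P\to X$ be the cokernel of $N$. Since $\rho$ identifies $M/N$ with $A$, and $ep$ identifies $P/M$ with $Q$, the third isomorphism theorem gives a morphism of short exact sequences
\begin{equation}\label{eq:noether}\begin{tikzcd}
M\ar[r,"m"]\ar[d,"\rho"'] & P\ar[r,"ep"]\ar[d,"g"] & Q\ar[d,equal]\\
A\ar[r,"a"'] & X\ar[r,"q"'] & Q.
\end{tikzcd}\end{equation}
Put $f=gs$, so that $qf=e$. Composing the left square with $j_M$ and $s_M$ gives $gj=a$ and $fk=a\phi$. Thus $g=[a,f\rangle$, and $\xi=f^*\chi^X_A$ by (C2). This factorization therefore induces $(\xi,\phi)$.

Conversely, take any factorization, let $(\xi,\phi)$ be the pair it induces, and put $g=[a,f\rangle$. By (C1), $\phi$ is equivariant and $\chi^P_A=g^*\chi^X_A$. The morphisms $g(\phi\rtimes E)$ and $fr$ agree on $K$ and $E$, so
\[(\phi\rtimes E)^*\chi^P_A=(fr)^*\chi^X_A=r^*\xi,\]
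and the pair is compatible. Diagram \eqref{eq:noether} again commutes, as one checks on the factors of $M$ and $P$. Its right square shows that $K[g]\leq M$, and its left square then gives $K[g]=N$. The image of $g$ contains $A$ and maps onto $Q$, so it is $X$ by Proposition~\ref{prop:std}(3). Hence $g$ is the cokernel of $N$, and the factorization is isomorphic to the one constructed above.

Finally, $\rho$ is the cokernel of $N\to M$ and has the section $j_M$. So a morphism $h\colon P\to Z$ vanishes on $N$ if and only if $hm=hj\rho$. This equation always holds on $A$, and on $K$ it reads $hsk=hj\phi$.
\end{proof}

\subsection{Ternary actions}

For an action $\zeta$ of $C$ on $B$, we now take $e$ to be
\[e_\zeta=[s_C,j_B]\colon C+B\to B\rtimes_\zeta C,\]
where $j_B,p_C,s_C$ are the morphisms of $B\rtimes_\zeta C$. It commutes with the projections to $C$ and restricts to $\zeta\colon C\flat B\to B$ on their kernels, so its kernel is $K=K[\zeta]$.

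\begin{definition}[\cite{CC91,Duv26}]
An object $X$ with monomorphisms $a,b,c$ from $A,B,C$ is a \emph{ternary semi-direct product} of $A,B,C$ if $A$ and $A\vee B$ are normal in $X$, and
\[A\wedge B=0,\qquad (A\vee B)\wedge C=0,\qquad A\vee B\vee C=X.\]
Two ternary semi-direct products of $A,B,C$ are \emph{isomorphic} if there is an isomorphism between them commuting with $a,b,c$.

A \emph{ternary action} on $(A,B,C)$ is a triple $(\zeta,\xi,\phi)$, where $\zeta$ is an action of $C$ on $B$ and $(\xi,\phi)$ is a compatible pair for $e_\zeta$ and $A$. A \emph{morphism of ternary actions} is a triple of morphisms $\alpha\colon A\to A'$, $\beta\colon B\to B'$, $\gamma\colon C\to C'$ such that $(\beta,\gamma)$ and $(\alpha,\gamma+\beta)$ are morphisms of actions and $\alpha\phi=\phi'k^\gamma_\beta$. Here $k^\gamma_\beta\colon K[\zeta]\to K[\zeta']$ is the restriction of $\gamma+\beta$.
\end{definition}

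\begin{lemma}\label{lem:red}
Morphisms $a,b,c$ make $X$ a ternary semi-direct product if and only if there are an action $\zeta$ and a morphism $q\colon X\to B\rtimes_\zeta C$ with kernel $a$ such that $q[c,b]=e_\zeta$. In this case $\zeta$ and $q$ are unique, and $A\vee B=K[p_Cq]$.
\end{lemma}

\begin{proof}
Let $X$ be a ternary semi-direct product, and let $q\colon X\to X/A$ be the quotient. As $A\wedge B=0$, the morphism $qb$ is a monomorphism, with image $(A\vee B)/A$. By Proposition~\ref{prop:std}(2) it is the kernel of $X/A\to X/(A\vee B)$, and by Proposition~\ref{prop:std}(3) the morphism $c$ identifies $C$ with $X/(A\vee B)$. So $X/A$ is a split extension of $C$ by $B$, with kernel $qb$ and section $qc$, as required.

Conversely, such a $q$ is a regular epimorphism, since $e_\zeta$ is one. From $qb=j_B$ and $qc=s_C$ we see that $b,c$ are monomorphisms and that $A\wedge B=0$. By Proposition~\ref{prop:std}(3), $A\vee B=q^{-1}(B)=K[p_Cq]$, which is normal. The two remaining conditions follow from the same statement, because $p_Cqc=1$.

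Two choices of $q$ are both cokernels of $a$, so they differ by an isomorphism of split extensions that is the identity on $B$ and $C$. The two actions therefore coincide, and this isomorphism is the identity.
\end{proof}

\begin{theorem}[{\cite[Propositions 2.13 and 2.14]{Duv26}}]\label{thm:main}
For objects $A,B,C$ of $\C$, there are bijections between
\begin{enumerate}[(i)]
\item isomorphism classes of ternary semi-direct products $X$ of $A,B,C$;
\item pairs of actions $(\xi^B_A,\xi^C_{A\rtimes B})$ such that $\xi^C_{A\rtimes B}$ induces actions $\xi^C_A$ and $\xi^C_B$ making $A\to A\rtimes B\to B$ a short exact sequence in $\Act_C(\C)$;
\item ternary actions $(\zeta,\xi,\phi)$ on $(A,B,C)$.
\end{enumerate}
Corresponding data satisfy $X\simeq(A\rtimes B)\rtimes C$, $\xi^C_B=\zeta$, $\xi^B_A=\iota_B^*\xi$ and $\xi^C_A=\iota_C^*\xi$, and
\[\begin{tikzcd}
K+(C+B)\flat A\ar[r,shift left,"{\iota_A[\phi,\xi]}"]\ar[r,shift right,"{[\iota_{C+B}k,\kappa]}"'] &[3em] C+B+A\ar[r,"{[c,b,a]}"] &[1em] X
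\end{tikzcd}\]
is a coequalizer.

Furthermore, given a ternary semi-direct product $X'$ of $A',B',C'$, a triple $(\alpha,\beta,\gamma)$ is a morphism between the corresponding ternary actions if and only if there is a morphism $h\colon X\to X'$ with $ha=a'\alpha$, $hb=b'\beta$ and $hc=c'\gamma$. Such an $h$ is unique. Thus the category of ternary actions is equivalent to that of ternary semi-direct products and morphisms preserving the three subobjects.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:red} and Proposition~\ref{prop:fact}, with $f=[c,b]$, give the bijection between (i) and (iii). The coequalizer is obtained by combining those of Propositions~\ref{prop:act} and~\ref{prop:fact}.

Given $X$ as in (i), put $W=K[p_Cq]$. The restriction $W\to B$ of $q$ has kernel $A$ and is split by $b$, while $p_Cq$ is split by $c$. These two split extensions give actions $\xi^B_A$ and $\xi^C_{A\rtimes B}$, and identify $W$ with $A\rtimes B$ and $X$ with $(A\rtimes B)\rtimes C$. The morphisms $A\to W\to B$ are restrictions of $1_X$ and $q$. By (C1) and (C2), they are equivariant for the actions $c^*\chi^X_A=\iota_C^*\xi$, $c^*\chi^X_W=\xi^C_{A\rtimes B}$ and $\zeta$, and moreover $\xi^B_A=b^*\chi^X_A=\iota_B^*\xi$. Conversely, given a pair as in (ii), the equivariant projection $A\rtimes B\to B$ induces a morphism $q\colon(A\rtimes B)\rtimes C\to B\rtimes C$. It has the same kernel $A$ as that projection, and $q[c,b]=e_\zeta$ for $\zeta=\xi^C_B$. By Lemma~\ref{lem:red} we obtain a ternary semi-direct product, from which the previous construction recovers the pair.

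Suppose that $h$ exists. It induces a morphism $\bar h\colon B\rtimes C\to B'\rtimes C'$ on the cokernels of $a$ and $a'$, with $\bar hj_B=j_{B'}\beta$ and $\bar hs_C=s_{C'}\gamma$. We also have $hf=f'(\gamma+\beta)$. Applying (C1) to $\bar h$ and $h$ shows that $(\beta,\gamma)$ and $(\alpha,\gamma+\beta)$ are morphisms of actions, and
\[a'\alpha\phi=hfk=f'(\gamma+\beta)k=a'\phi'k^\gamma_\beta.\]
Conversely, for a morphism of ternary actions, the composite $g'\circ(\alpha\rtimes(\gamma+\beta))\colon P\to X'$ gives $a'\phi'k^\gamma_\beta$ when composed with $sk$, and $a'\alpha\phi$ when composed with $j\phi$. These are equal, so it factors through $g$, which yields $h$. Uniqueness holds because $[c,b,a]$ is an epimorphism.
\end{proof}

\begin{corollary}[{\cite[Remark 2.15]{Duv26}}]
The assignment $\theta\mapsto(\zeta,e_\zeta^*\theta,0)$ is a bijection between actions of $B\rtimes_\zeta C$ on $A$ and ternary actions with first component $\zeta$ and $\phi=0$. The corresponding ternary semi-direct product is $A\rtimes_\theta(B\rtimes_\zeta C)$.
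\end{corollary}

\begin{proof}
We have $\phi=0$ if and only if $fk=0$, that is, $f=\sigma e_\zeta$ for a unique morphism $\sigma$, which is then a section of $q$. These factorizations are thus the split extensions of $B\rtimes_\zeta C$ by $A$, with the same isomorphisms, and $\xi=e_\zeta^*\sigma^*\chi^X_A$.
\end{proof}

\section{Algebraically coherent categories}

We now assume that $\C$ is \emph{algebraically coherent} \cite{CGV15}. This means that for every object $G$, the kernel functor on the category $\Pt_G(\C)$ of split epimorphisms onto $G$, with chosen sections, preserves jointly strongly epimorphic pairs. We note that $G\flat-$ preserves regular epimorphisms, since $G\flat h$ is a pullback of $G+h$.

\begin{lemma}[{\cite[Proposition 3.6]{Duv26}}]\label{lem:cover}
If $H=B\rtimes C$, then $\mu\circ(j_B\flat s_C\flat Y)\colon B\flat C\flat Y\to H\flat Y$ is a regular epimorphism for every object $Y$.
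\end{lemma}

\begin{proof}
The morphisms $H\to H+Y$ and $C+Y\to H+Y$ are jointly strongly epimorphic in $\Pt_C(\C)$. Taking kernels gives a regular epimorphism $B+C\flat Y\to L$, where $L$ is the kernel of $[p_C,0]\colon H+Y\to C$. It commutes with the projections to $B$, whose kernels are $B\flat C\flat Y$ and $H\flat Y$. The morphism in the statement is its restriction to these kernels, hence a pullback of it.
\end{proof}

Fix a morphism $\xi\colon E\flat A\to A$. We call \emph{letter} an object $G$ with a morphism $t_G\colon G\to E$ and an action $\xi_G$ on $A$, and we call $\xi$ \emph{$G$-equivariant} if it is equivariant for $t_G^*\mu$ and $\xi_G$. For a word $w=G_1\cdots G_n$, put $w\flat Y=G_1\flat\cdots\flat G_n\flat Y$. Iterating $\mu$ and the given actions, we obtain a natural transformation $\nu_w\colon w\flat Y\to E\flat Y$ and a morphism $\xi_w\colon w\flat A\to A$, characterized by
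\[\nu_\emptyset=\eta,\qquad \nu_G=t_G\flat Y,\qquad \nu_{ww'}=\mu\circ E\flat\nu_{w'}\circ\nu_w,\qquad \xi_\emptyset=1,\qquad \xi_{ww'}=\xi_w\circ w\flat\xi_{w'}.\]
We say that $w$ is \emph{covering} if all components of $\nu_w$ are regular epimorphisms, and \emph{good} if $\xi\nu_w=\xi_w$.

\begin{lemma}\label{lem:words}
Let $w_0$ be a covering word.
\begin{enumerate}[(1)]
\item Let $h_i\colon G_i\to H$, for $1\leq i\leq n$, be morphisms between letters with $t_Hh_i=t_{G_i}$ and $h_i^*\xi_H=\xi_{G_i}$. If $wHw'$ is good, so is $wG_1\cdots G_nw'$. The converse holds if $n=2$ and $h_1,h_2$ are the kernel and section of a split extension. In particular, deleting or doubling a letter preserves goodness.
\item If $w$ is good and $\xi$ is $G$-equivariant, then $Gw$ is good. If $w_0$ and $Gw_0$ are good, then $\xi$ is $G$-equivariant.
\item If $w_0$ and $w_0w'$ are good, then $\xi\mu\circ E\flat\nu_{w'}=\xi\circ E\flat\xi_{w'}$, and $ww'$ is good for every good word $w$.
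\item The morphism $\xi$ is an action with $t_G^*\xi=\xi_G$ for every letter $G$ of $w_0$ if and only if $\xi\eta=1$ and $\xi$ is $G$-equivariant for all these letters.
\item An action of $E$ is determined by its restrictions to the letters of $w_0$. A morphism between $E$-actions is equivariant if it is so for these restrictions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $\lambda\colon G_1\flat\cdots\flat G_n\flat Y\to H\flat Y$ like $\nu$, using the $h_i$, and take $Y=w'\flat A$. By naturality and the monad and algebra axioms, composing $\nu_{wHw'}$ and $\xi_{wHw'}$ with $w\flat\lambda$ gives $\nu_{wG_1\cdots G_nw'}$ and $\xi_{wG_1\cdots G_nw'}$. In the case of a split extension, $w\flat\lambda$ is an epimorphism by Lemma~\ref{lem:cover}.

(2) If $w$ is good, then $\xi\nu_{Gw}=\xi\circ t_G^*\mu\circ G\flat\nu_w$ and $\xi_{Gw}=\xi_G\circ G\flat\xi\circ G\flat\nu_w$. For $w=w_0$, the last factor is an epimorphism.

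(3) If $w$ is good, then $\xi\nu_{ww'}=\xi\mu\circ E\flat\nu_{w'}\circ\nu_w$ and, by naturality, $\xi_{ww'}=\xi\circ E\flat\xi_{w'}\circ\nu_w$. Taking $w=w_0$ gives the identity, which in turn gives the claim for all $w$.

(4) Necessity follows from the algebra axioms. Conversely, all words in the letters of $w_0$ are good by (2). The one-letter words give $t_G^*\xi=\xi_G$. Taking $w'=w_0$ in (3) and cancelling $E\flat\nu_{w_0}$ gives $\xi\mu=\xi\circ E\flat\xi$.

(5) For an action $\theta$ of $E$, the composite $\theta\nu_{w_0}$ is the iterate of the restrictions $t_G^*\theta$. Both claims follow since $\nu_{w_0}$ is a natural epimorphism.
\end{proof}

In the next two statements, $\zeta$ is an action of $C$ on $B$, and the letters $B$ and $C$ carry given actions $\xi^B_A$ and $\xi^C_A$.

\begin{theorem}[{\cite[Theorem 3.7]{Duv26}}]
Let $E=B\rtimes_\zeta C$, $t_B=j_B$ and $t_C=s_C$. The following conditions are equivalent:
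\begin{enumerate}[(a)]
\item $\xi$ is an action restricting to $\xi^B_A$ and $\xi^C_A$;
\item $\xi\eta=1$, and $\xi$ is $B$-equivariant and $C$-equivariant;
\item $BC$ and $CB$ are good.
\end{enumerate}
A morphism between $E$-actions is equivariant if and only if it is $B$-equivariant and $C$-equivariant.
\end{theorem}

\begin{proof}
The word $BC$ is covering by Lemma~\ref{lem:cover}. So parts (4), (2) and (5) of Lemma~\ref{lem:words} give (a)$\Leftrightarrow$(b), (b)$\Rightarrow$(c) and the last claim. Assume (c). The empty word, $BBC$ and $BCC$ are good by (1), and then $CBC$ is good by (3). Now (b) follows from (2).
\end{proof}

\begin{theorem}[{\cite[Theorem 3.12]{Duv26}}]
Let $E=C+B$, $t_B=\iota_B$ and $t_C=\iota_C$. Let $\phi\colon K=K[\zeta]\to A$ be $B$-equivariant and $C$-equivariant, where $B$ and $C$ act on $K$ by conjugation in $E$. Make $K$ a letter by $t_K=k$ and $\xi_K=\phi^*\chi^A_A$. The following conditions are equivalent:
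\begin{enumerate}[(a)]
\item $\xi$ is an action restricting to $\xi_K$, $\xi^B_A$ and $\xi^C_A$;
\item $\xi\eta=1$, and $\xi$ is equivariant for $K$, $B$ and $C$;
\item $\xi$ is $K$-equivariant, and $BC$ and $CB$ are good;
\item $KBC$ and $CB$ are good.
\end{enumerate}
At most one $\xi$ satisfies them, and $(\zeta,\xi,\phi)$ is then a ternary action.
\end{theorem}

\begin{proof}
Since $E\simeq(C\flat B)\rtimes C$ and $C\flat B\simeq K\rtimes B$, the word $KBC$ is covering. So parts (4), (2) and (5) of Lemma~\ref{lem:words} give (a)$\Leftrightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) and uniqueness.

Assume (d). For $G=B$ or $C$, make $K\rtimes G$ a letter using the morphism $[k,\iota_G\rangle$ and the action $(\phi\rtimes G)^*\chi^{A\rtimes G}_A$, which restricts to $\xi_K$ and $\xi_G$. Applying (1) in both directions, we see that $GKw$ is good whenever $KGw$ is. Also by (1), the empty word, $KKBC$, $KBBC$ and $KBCC$ are good. In particular, $\xi$ is $K$-equivariant by (2), and $BKBC$ is good. Next, $CBC$ is good by (3), so $KCBC$ is good by (2), and hence so is $CKBC$. Now (b) follows from (2).

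Finally, $\phi$ is $K$-equivariant by (C1), so it is $E$-equivariant by (5). Both sides of \eqref{eq:comp} restrict to $\xi_K$ on $K$ and to $\xi$ on $E$. They are therefore equal, by Lemma~\ref{lem:cover} and (5) applied to $K\rtimes E$.
\end{proof}

\section{The construction for groups and Lie algebras}

For groups, $M$ consists of the pairs $(y,x)\in A\rtimes(C+B)$ with $x\in K$, and
\[\rho(y,x)=y\,\phi(x),\qquad N=\{(\phi(x)^{-1},x)\mid x\in K\}.\]
For $c\in C$ and $b\in B$, the element $cbc^{-1}({}^cb)^{-1}$ lies in $K$. If $\Phi(c,b)$ denotes its image under $\phi$, then $cbc^{-1}=\Phi(c,b)\,{}^cb$ in the quotient by $N$. Thus $\Phi$ is the function of Carrasco and Cegarra \cite{CC91}, as explained in \cite[Section 5]{Duv26}.

For Lie algebras, we have $\rho(y,x)=y+\phi(x)$ and $N=\{(-\phi(x),x)\mid x\in K\}$. Putting $\Phi(c,b)=\phi([c,b]-{}^cb)$, we obtain $[c,b]=\Phi(c,b)+{}^cb$ in the quotient, which recovers the bilinear map of \cite{CC17}.

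\end{document}
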